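# Distances to Petrov Types II and D and the Algebraically Special Rings of Black Hole Binaries

Claude

*Autonomous unpublished manuscript*

## Abstract

We give an approximate Petrov classification with proven error bounds. For a given observer we define two tetrad-independent indices in closed form. The first determines the Bel–Robinson distance from the Weyl tensor to type D through a two-sided inequality with optimal constants. The second determines the distance to type II within a factor of three, and is asymptotically exact. We then revisit the approximately type II "doughnut" that Rosato, Nakano and Lousto reported in Brill–Lindquist data. For all masses and separations we obtain the speciality invariant $S$ in closed form and prove that the doughnut is a solid torus. Its core is a circle of type D, not II. A small orbital momentum or axial spin splits this circle into two curves that do carry exact type II curvature. Finally, no Bowen–York puncture binary with zero total momentum admits a continuous transverse frame. Each contains a point where $S$ is real and nonpositive, or undefined.

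## I. Introduction

Waveforms for gravitational wave detectors are extracted from numerical spacetimes by comparison with Kerr, which is of Petrov type D. A binary black hole spacetime is generically of type I, so the comparison needs a measure of how far the curvature is from a special type. The usual one is the Baker–Campanelli invariant [1],

$$S=27J^2/I^3, \tag{1}$$

which equals 1 for both type II and type D.

Beetle, Bruni, Burko and Nerozzi [2,3] studied the transverse frames, in which $\Psi_1=\Psi_3=0$. They singled out the quasi-Kinnersley (QK) frame where $|S-1|<1$. They also suggested that it can be continued into the strong field independently of the path, unless a three-volume of type N or III is present.

Campanelli, Lousto and Zlochower [4] asked whether a merger passes through an approximately type II stage. Owen [5] explained that nearness to type D requires a choice of observer, and measured it by angles between principal null directions. Nonnegative quantities that vanish on type D data were later constructed [6] and applied to ringdowns [7]. Gasperín and Williams [8] built one from the sextic covariant of the Weyl spinor. To our knowledge, none of these measures has been shown to bound the distance to a Petrov type from above and below.

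Rosato, Nakano and Lousto [9] proposed to separate types II and D by evaluating

$$\mathcal D=\sqrt{12/I}\,\left(\Psi_2-\Psi_3^2/\Psi_4\right) \tag{2}$$

in transverse frames. In examples of Brill–Lindquist data they found a ring with $S=1$ inside a doughnut bounded by $S=0$, and they assigned type II to the ring.

In this paper we replace $\mathcal D$ by indices that estimate the distances to types II and D for every Weyl tensor. We also determine the ring and the doughnut exactly, correct their classification, and find where type II does occur.

Section II fixes notation and shows why $\mathcal D$ is insufficient. Section III derives the distance estimates. Section IV treats Brill–Lindquist data, Bowen–York data and general binaries. Section V discusses applications and limitations.

## II. Transverse frames and distances to the special types

### A. The Weyl matrix

Fix a unit timelike vector $\tau$, such as the normal to a slice. The electric and magnetic parts of the Weyl tensor form a complex, symmetric, trace-free matrix $Q=E+iB$. Its eigenvalues solve

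$$\lambda^3-I\lambda-2J=0,\qquad I=\tfrac12\operatorname{tr}Q^2,\quad J=\tfrac16\operatorname{tr}Q^3. \tag{3}$$

We write $v\cdot w=v^Tw$, $|v|^2=v\cdot\bar v$ and $\|X\|^2=\operatorname{tr}X^\dagger X$. The trace-free part of $X$ is $X^\circ$. Thus $\|Q\|^2$ is the Bel–Robinson energy density. We use the following standard facts [2,10].

1. The type is I when the eigenvalues are distinct. With one simple and one double eigenvalue, it is D if $Q$ is diagonalizable and II otherwise. The tensors of types D, N and O are exactly the matrices $(vv^T)^\circ$ with $v\in\mathbb C^3$.

2. Call a null tetrad *adapted* if $l+n=\sqrt2\,\tau$. In such a tetrad $\|Q\|^2=\sum_k\binom4k|\Psi_k|^2$. The principal null directions are the roots of $F(b)=\sum_k\binom4k\Psi_kb^k$.

3. Real null directions correspond to complex lines spanned by vectors $\mu$ with $\mu\cdot\mu=0$. An adapted tetrad with $l$ in that direction has $|\Psi_0|=|\mu^TQ\mu|/|\mu|^2$.

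4. Transverse frames correspond to eigenvectors $\pm v$ with $v\cdot v=1$, the eigenvalue being $-2\Psi_2$. The directions $l,n$ correspond to the two null lines $\mu_\pm$ orthogonal to $v$. Every simple eigenvalue has such an eigenvector.

For a simple eigenvalue $\lambda$, put $p_\pm=\mu_\pm^TQ\mu_\pm$. Since $Q$ is symmetric and trace-free,

$$Q\mu_\pm=-\frac\lambda2\,\mu_\pm+\frac{p_\pm}{\mu_+\cdot\mu_-}\,\mu_\mp . \tag{4}$$

The type is therefore I, II or D according as neither, one or both of $p_\pm$ vanish.

### B. Limits of the $\mathcal D$ index

In a transverse frame $\mathcal D^2=3\lambda^2/I$, so Eq. (3) gives

$$\mathcal D^2(\mathcal D^2-3)^2=4S. \tag{5}$$

The possible values of $\mathcal D$ are thus fixed by $S$. In the frame of the simple eigenvalue, $\mathcal D=\pm2$ for type II and type D alike.

No continuous Lorentz invariant does better. A type II tensor has a tetrad in which only $\Psi_2$ and $\Psi_4$ are nonzero, and boosts send $\Psi_4$ to zero. Following Owen, we therefore keep the observer. For $Q\ne0$ define

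$$\delta_{\rm II}=\min_{Y\ \rm special}\frac{\|Q-Y\|}{\|Q\|},\qquad \delta_{\rm D}=\min_{v}\frac{\|Q-(vv^T)^\circ\|}{\|Q\|}. \tag{6}$$

These are the relative distances to the closures of types II and D.

## III. Approximate local spacetime classification

### A. Distance to type D

Define

$$\mathcal R=\min_{a,b\in\mathbb C}\frac{\|Q^2+aQ+b\|}{\|Q\|^2}.$$

The identity matrix is orthogonal to $Q$, so

$$\mathcal R^2=\frac{\|Q^2\|^2-\frac43|I|^2}{\|Q\|^4}-\frac{|\operatorname{tr}(Q^2\bar Q)|^2}{\|Q\|^6}. \tag{7}$$

Evaluating this needs no eigenvalue or choice of branch.

**Result 1.** *For every $Q\neq0$,*

$$\tfrac23\,\delta_{\rm D}^2\max\left(1-\delta_{\rm D}^2,\tfrac12\right)\le\mathcal R^2\le\tfrac32\,\delta_{\rm D}^2. \tag{8}$$

*In particular $\sqrt{2/3}\,\mathcal R\le\delta_{\rm D}\le\sqrt3\,\mathcal R$. Neither $2/3$ nor $3/2$ can be improved in Eq. (8).*

To prove this, set $\|Q\|=1$. If $A=Q-\lambda$ has singular values $s_i$, its adjugate satisfies

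$$\operatorname{adj}A=Q^2+\lambda Q+\lambda^2-I,\qquad \|\operatorname{adj}A\|^2=s_1^2(s_2^2+s_3^2)+s_2^2s_3^2. \tag{9}$$

*Upper bound.* Let $v$ attain the minimum in Eq. (6), and put $X=Q-(vv^T)^\circ$. We have $v\ne0$, because a small $v$ with $\operatorname{Re}v^T\bar Qv>0$ does better than zero. Stationarity in $v$ gives $X\bar v=0$. Hence $X$ is orthogonal to $(vv^T)^\circ$, and

$$1-\delta_{\rm D}^2=|v|^4-\tfrac13|v\cdot v|^2\ge\tfrac23|v|^4 .$$

The matrix $A=vv^T+X$ has the form $Q-\lambda$, and $A^\dagger A=|v|^2\bar vv^T+X^\dagger X$. One singular value is therefore $s_1=|v|^2$, and the others obey $s_2^2+s_3^2=\delta_{\rm D}^2$. By Eq. (9),

$$\mathcal R^2\le\tfrac32(1-\delta_{\rm D}^2)\delta_{\rm D}^2+\tfrac14\delta_{\rm D}^4\le\tfrac32\delta_{\rm D}^2 .$$

*Lower bound.* Choose $\lambda$ so that $R=(Q^2)^\circ+\lambda Q$ is orthogonal to $Q$. Then $\|R\|=\mathcal R$, and $A=Q-\lambda$ has $\operatorname{adj}A=R+t$ for a scalar $t$. The product $(Q-\lambda)(R+t)$ is a multiple of the identity. Taking its Hermitian product with $Q$ gives

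$$t=-\operatorname{tr}(\bar QQR)=-\operatorname{tr}\left[(E^2+B^2)^\circ R\right],$$

since $R$ is symmetric and trace-free while $[E,B]$ is antisymmetric.

The identity $\operatorname{tr}E^4=\frac12(\operatorname{tr}E^2)^2$ gives $\|(E^2)^\circ\|=\|E\|^2/\sqrt6$, and likewise for $B$. Thus $|t|\le\mathcal R/\sqrt6$, and

$$\|\operatorname{adj}A\|^2=\mathcal R^2+3|t|^2\le\tfrac32\mathcal R^2. \tag{10}$$

Takagi's factorization [11] writes $A=\sum s_iu_iu_i^T$ with Hermitian-orthonormal $u_i$ and $s_1\ge s_2\ge s_3$. Keeping only the first term shows that $\delta_{\rm D}^2\le x$, where $x=s_2^2+s_3^2$.

Since $\|A\|^2=1+3|\lambda|^2\ge1$, Eq. (9) gives $\|\operatorname{adj}A\|^2\ge x(1-x)$. It also gives

$$2\|\operatorname{adj}A\|^2-x\|A\|^2=s_2^2(s_1^2-s_2^2)+s_3^2(s_1^2-s_3^2)\ge0 .$$

So $\|\operatorname{adj}A\|^2\ge x\max(1-x,\frac12)$. The right side increases with $x$, and Eq. (8) follows from Eq. (10). Optimality is shown in Sec. III C.

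Result 1 also calibrates the measure of Ref. [8]. The norm of $Q\wedge(Q^2)^\circ$ is $\|Q\|^3\mathcal R$. Its spin-1 part is the commutator $[Q,Q^2]=0$, and its spin-3 part is the sextic covariant. The norm of that covariant is therefore a fixed multiple of $\|Q\|^3\mathcal R$.

### B. Distance to type II

The distance to a discriminant can be written as a minimum over a sphere [12]. For matrices it is Wilkinson's problem [13]. Here the transverse frames reduce it, up to a constant, to six evaluations.

For type I, let $v_i$ be the eigenvectors, with $v_i\cdot v_j=\delta_{ij}$. Define

$$\mathcal T=\frac1{\|Q\|}\min_{i<j,\ \pm}\frac{|\lambda_i-\lambda_j|}{|v_i\pm iv_j|^2}, \tag{11}$$

and put $\mathcal T=0$ for special $Q$. By facts 3 and 4, $\|Q\|\mathcal T$ is the least adapted $|\Psi_0|$ among the six null directions of the three transverse frames. It does not depend on how the frames are labelled.

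**Result 2.** *For every $Q\ne0$,*

$$\tfrac13\mathcal T\le\delta_{\rm II}\le3\mathcal T. \tag{12}$$

*Moreover, $\delta_{\rm II}/\mathcal T\to1$ when a type I tensor tends to any tensor of type II or D.*

Again set $\|Q\|=1$, and assume type I.

*Lower bound.* This is a Bauer–Fike argument [11]. Put $\kappa_i=|v_i|^2$. The parallelogram law gives

$$|\lambda_i-\lambda_j|\ge\mathcal T(\kappa_i+\kappa_j). \tag{13}$$

The resolvent of $Q$ is $\sum v_iv_i^T/(z-\lambda_i)$. An eigenvalue $z$ of $Q+X$ therefore satisfies $1\le\|X\|\sum\kappa_i/|z-\lambda_i|$, and so lies in one of the discs $|z-\lambda_i|\le3\kappa_i\|X\|$. These discs are disjoint if $\|X\|<\mathcal T/3$. By continuity each then holds one eigenvalue, and $Q+X$ is of type I.

*Upper bound.* Take an adapted tetrad with $l$ along the minimizing direction, so that $|\Psi_0|=\mathcal T$. The combination

$$G=\Psi_0^2\Psi_3-3\Psi_0\Psi_1\Psi_2+2\Psi_1^3$$

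is invariant under null rotations about $l$. It vanishes here because $l$ belongs to a transverse frame.

If $F'(b)=0$, subtracting $F(b)$ from $\Psi_0$ creates a repeated root, so $\delta_{\rm II}\le|F(b)|$. If $\Psi_1=0$, take $b=0$. Otherwise write

$$f(z)=\frac{F(-\Psi_0z/\Psi_1)}{\Psi_0},\qquad f'(z)=-4\prod_{j=1}^3(1-t_jz).$$

We need a critical value with $|f|\le3$. In terms of the elementary symmetric functions $\sigma_k$ of the $t_j$,

$$f=1-4z+2\sigma_1z^2-\tfrac43\sigma_2z^3+\sigma_3z^4,$$

and $G=0$ reads $\sigma_2=3\sigma_1-6$. At the critical point $z=1/t_1$,

$$\begin{aligned}f&=1-2z+\tfrac23(t_2+t_3)z^2-\tfrac13t_2t_3z^3\\&=(1-2z)(1-z^2)+z^2(1-z)(t_2+t_3),\end{aligned} \tag{14}$$

where the second line uses $G=0$ to eliminate $t_2t_3$.

If the largest $|t_j|$ is at least 2, call that root $t_1$. The first line of Eq. (14) gives $|f|\le1+\frac{11}3|z|<3$.

Suppose instead that all $|t_j|<2$. The zeros $\alpha,\beta$ of the derivative of $\prod(t-t_j)$ satisfy $(\alpha-\frac32)(\beta-\frac32)=\frac14$, again by $G=0$. One of them has real part at least 1. By the Gauss–Lucas theorem so does some $t_j$, which we call $t_1$.

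With $y=|1-z|^2$, the condition $\operatorname{Re}(1/z)\ge1$ gives $|1-2z|\le1$ and $|z|^2\le1-y$. Hence

$$|1-z^2|^2\le y(4-3y)\le\tfrac43,\qquad |z^2(1-z)|^2\le y(1-y)^2\le\tfrac4{27}.$$

The second line of Eq. (14) now gives $|f|\le14/\sqrt{27}<3$.

*The limit.* Let $Q\to Q_*$, of type II or D, with simple eigenvalue $\lambda_3$. Near $Q_*$ choose $\mu_\pm$ holomorphic in $Q$ and of unit length at $Q_*$. By Eq. (4), the special set is locally $\{p_+=0\}\cup\{p_-=0\}$.

If $p_+(Q_*)=0$, then $\mu_+$ is an eigenvector of $Q_*$. Since $\mu_+\cdot d\mu_+=0$, we get $dp_+(X)=\mu_+^TX\mu_+$, a functional of norm one. The same holds for $p_-$. Therefore

$$\delta_{\rm II}\sim\min|p_\pm|\sim\mathcal T_{12},$$

where $\mathcal T_{ij}$ is the contribution of the pair $(i,j)$ to Eq. (11).

As in Eq. (13), $\kappa_1+\kappa_2\le|\lambda_1-\lambda_2|/\mathcal T_{12}=o(1/\mathcal T_{12})$. Meanwhile $\kappa_3$ stays bounded and the other two gaps stay away from zero. Thus $\mathcal T_{13}/\mathcal T_{12}$ and $\mathcal T_{23}/\mathcal T_{12}$ diverge, and $\mathcal T=\mathcal T_{12}$ near $Q_*$. This proves Result 2.

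Table I gives the resulting classification.

**Table I.** Approximate types. Types III and N are excluded when $|I|/\|Q\|^2$ is bounded away from zero.

| Approximate type | Meaning | Equivalent test |
|---|---|---|
| D | $\delta_{\rm D}\ll1$ | $\mathcal R\ll1$ |
| II or D | $\delta_{\rm II}\ll1$ | $\mathcal T\ll1$ |
| II rather than D | $\delta_{\rm II}\ll\delta_{\rm D}$ | $\mathcal T\ll\mathcal R$ |

### C. Time-symmetric data and optimality

If $B=0$, then $Q$ is real and diagonalizable, so type II is impossible [10]. Approximate type II is impossible as well. With $g$ the smallest eigenvalue gap,

$$\delta_{\rm II}=\mathcal T=\frac{g}{2\|Q\|},\qquad\delta_{\rm D}=\sqrt2\,\delta_{\rm II}. \tag{15}$$

To see this, note that the eigenvectors are real, so the transverse tetrads can be taken adapted. One of them has $|\Psi_0|=|\Psi_4|=g/2$. Deleting one or both of these scalars gives the upper bounds.

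Conversely, a perturbation $X$ moves the eigenvalues of the normal matrix $Q$ by at most $\|X\|$. Creating a repeated eigenvalue thus costs at least $g/2$. If $Q+X-\lambda$ has rank at most one, the Eckart–Young theorem [11] gives $\|X\|^2\ge|\lambda_i-\lambda|^2+|\lambda_j-\lambda|^2\ge g^2/2$ for some $i\neq j$. This proves Eq. (15).

Two examples now show that the constants in Eq. (8) are optimal. For $Q=\operatorname{diag}(1+\epsilon,1-\epsilon,-2)$, Eqs. (7) and (15) give $\mathcal R^2\sim\epsilon^2/2$ and $\delta_{\rm D}^2\sim\epsilon^2/3$. The ratio tends to $3/2$.

Next let $\mu$ be null with $|\mu|=1$, and take $Q=\mu\mu^T+\epsilon\bar\mu\bar\mu^T$. Then $\mathcal R^2\sim\frac23\epsilon^2$. Write the minimizer as $v=a\mu+be+c\bar\mu$, where $e$ is a real unit vector orthogonal to $\mu$. The residual $X$ has norm at most $\epsilon$, and its components include $1-a^2$, $-ab$ and $\frac23(ac-b^2)$. Hence $b,c=O(\epsilon)$. The component $\mu^TX\mu=\epsilon-c^2$ then gives $\delta_{\rm D}\sim\epsilon$, and the ratio tends to $2/3$.

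## IV. Binary black hole spacetime classification

In this section $\tau$ is the slice normal. For a metric $\psi^4\delta_{ij}$ we use Cartesian components of $Q$, which differ from orthonormal ones by a positive factor. Perturbative expressions for $E$ and $B$ in such data were given in Ref. [14].

### A. Analysis for Brill–Lindquist initial data

These data [15] have $K_{ij}=0$ and

$$\psi=1+\frac{m_1}{2r_1}+\frac{m_2}{2r_2}.$$

The punctures lie on the $z$-axis a distance $d$ apart. The vector from puncture $a$ to the field point is $x_a$, and $r_a=|x_a|$.

It is convenient to set $r_0=d$ and $m_0=2d$, so that $\psi=\sum_{a=0}^2\psi_a$ with $\psi_a=m_a/(2r_a)$. The field point and the punctures form a triangle with sides $r_a$, opposite angles $\alpha_a$ and area $\mathcal A$.

**Result 3.** *For all $m_1,m_2,d>0$,*

$$S=\frac{(8-9\eta)^2}{(4-3\eta)^3},\qquad \eta=\frac{16\mathcal A^2\,(m_0r_1r_2+m_1r_0r_2+m_2r_0r_1)}{m_0m_1m_2\left(\sum_a r_a^3/m_a\right)^2}\in[0,1]. \tag{16}$$

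*The type is D on the axis $\eta=0$ and on a single circle $\eta=1$, and I everywhere else. The circle is given by*

$$\cos\alpha_a=\sqrt{1+t^2m_a^2}-tm_a, \tag{17}$$

*with the unique $t>0$ for which $\sum\alpha_a=\pi$. For $0<\eta_0<1$ the region $\eta\ge\eta_0$ is a solid torus. In particular, the surface $S=0$ bounds the solid torus $\eta\ge8/9$.*

#### 1. The invariant $S$

Put $k_0=0$ and $k_a=x_a/r_a^2$ for $a=1,2$. Then

$$\partial\psi_a=-\psi_ak_a,\qquad \partial\partial\psi_a=\psi_a\left(3k_ak_a^T-|k_a|^2\right).$$

Let $\langle\cdot\rangle$ denote the average over $a$ with weights $w_a=\psi_a/\psi$. Here $Q$ is the Ricci tensor of the slice, so

$$Q=\psi^{-2}\left(6\,\partial\psi\,\partial\psi^T-2\psi\,\partial\partial\psi\right)^\circ=-6C^\circ,\qquad C=\langle kk^T\rangle-\langle k\rangle\langle k\rangle^T. \tag{18}$$

Thus $Q$ is determined by the covariance matrix of three points in the meridian plane. The eigenvalues of $C$ are $\chi_1\ge\chi_2\ge0$ in that plane, with $\chi_1>0$, and $0$ along $e_\phi$.

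Define $\eta=4\chi_1\chi_2/(\chi_1+\chi_2)^2$. With $\chi_1+\chi_2$ scaled to 1, the matrix $C^\circ$ has $I=(4-3\eta)/12$ and discriminant $4I^3(1-S)=\eta^2(1-\eta)/16$. This gives the first formula in Eq. (16). It also shows that the special points are those with $\eta=0$ or $1$. They are of type D because $Q$ is real and nonzero.

The side of the triangle $(k_0,k_1,k_2)$ opposite $k_a$ has length $r_a/(r_1r_2)$, so this triangle also has angles $\alpha_a$. From $C=\sum_{a<b}w_aw_b(k_a-k_b)(k_a-k_b)^T$ we find

$$\chi_1+\chi_2=\frac{w_0w_1w_2}{(r_1r_2)^2}\sum_a\frac{r_a^2}{w_a},\qquad \chi_1\chi_2=\frac{4\mathcal A^2\,w_0w_1w_2}{(r_1r_2)^4}.$$

Substituting $w_a=m_a/(2\psi r_a)$ completes Eq. (16).

#### 2. The ring and the doughnut

Let $h_a=k_a-\langle k\rangle$. The Gram matrix $\sqrt{w_aw_b}\,h_a\cdot h_b$ has the same nonzero eigenvalues as $C$, and it annihilates the vector $(\sqrt{w_a})$. So $\chi_1=\chi_2$ exactly when the three products $h_a\cdot h_b$ with $a\ne b$ are equal.

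This says that $\langle k\rangle$ is the orthocenter of the triangle. The orthocenter has barycentric coordinates proportional to $\tan\alpha_a$, so the condition is that the triangle be acute with $w_a\propto\tan\alpha_a$.

By the law of sines, $w_a\propto m_a/\sin\alpha_a$. The condition becomes $\sin\alpha_a\tan\alpha_a=2tm_a$, which is Eq. (17). As $t$ grows, $\sum\alpha_a$ increases strictly from $0$ to $3\pi/2$. There is therefore exactly one solution.

For the last claim, hold the $m_a$ fixed and regard $\eta$ as a function on the cone of side lengths $(r_0,r_1,r_2)$. By Heron's formula, $16\mathcal A^2$ is a product of four positive linear forms. The quadratic factor in Eq. (16) has zero trace and positive determinant. It is thus Lorentzian, and its square root is concave on the cone.

The sixth root of the numerator is then a geometric mean of concave functions, hence concave. The sixth root of the denominator is a norm. So $\{\eta\ge\eta_0\}$ is convex.

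Since $\eta$ is homogeneous of degree zero and vanishes on the boundary of the cone, the section $r_0=d$ of this set is compact and avoids the axis. It contains the ring in its interior, so it is a closed disc with boundary $\eta=\eta_0$. Rotating it about the axis gives a solid torus.

#### 3. Equal mass $d/m=10$ case

For $m_1=m_2=m/2$, the symmetry plane has $C_{\rho\rho}/C_{zz}=4\rho^2/(d^2\psi)$, where $\rho$ is the cylindrical radius. This ratio is 1 on the ring, and $1/2$ or $2$ where $S=0$.

For $d=10m$, the zeros of $S$ lie at $\rho/m\approx3.68$ and $7.27$, in agreement with the values 3.68 and 7.28 of Ref. [9]. The ring lies at $\rho/m\approx5.17$, against the quoted 5.05.

In the frame of $e_\phi$ we have $\mathcal D^2=4/(4-3\eta)$. This reproduces the value $\mathcal D=2$ found on the ring in Ref. [9], but the type there is D. By Eq. (15), no part of the doughnut is approximately II rather than D.

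### B. Analysis for Bowen–York initial data

Puncture data [16,17] have $K_{ij}=\psi^{-2}\hat A_{ij}$. A hole with momentum $P$ and spin $s$ contributes

$$\hat A=\frac3{2r^3}\left[Px^T+xP^T-\left(1-\frac{xx^T}{r^2}\right)P\cdot x\right]+\frac3{r^5}\left[(s\times x)x^T+x(s\times x)^T\right].$$

The conformal factor is $\psi=\psi_{\rm BL}+u$, where $\Delta u=-\frac18\|\hat A\|^2\psi^{-7}$ and $u\to0$ at infinity. The solution $u$ is unique, nonnegative and $C^2$ on $\mathbb R^3$ [17].

We have $E_{ij}=R_{ij}-K_{ik}K^k{}_j$. By conformal covariance of the symmetrized curl, $B$ is the flat symmetrized curl of $\psi^{-4}\hat A$.

**Result 4.** *For any $m_1,m_2,d>0$ there is a tube $U$ about the ring in which the algebraically special set is as follows.*

*(a) In the evolution of Brill–Lindquist data it remains one circle of type D for a short time. This circle stays of type D for as long as it can be followed continuously off the axis with $I\ne0$.*

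*(b) Give nonspinning holes momenta $\pm\epsilon P$, with $P$ not along the axis and $\epsilon\neq0$ small. The set consists of two closed curves that meet at exactly two points, both in the orbital plane. The type is D at these two points and II everywhere else on the curves.*

*(c) Instead give one hole a small spin $\epsilon e_z\ne0$. The set consists of two disjoint circles of type II.*

The mechanism is the one by which absorption splits an optic axis of a crystal into two singular axes [18]. We must show that the ring is nondegenerate and that the splitting coefficient never vanishes.

#### 1. Persistence of the ring

Let $e=e_\phi$ and $\mu=(e_z+ie_\rho)/\sqrt2$. Put $\nu_a=\mu\cdot k_a$ and $y_a=\nu_a-\langle\nu\rangle$. By Eq. (18),

$$\zeta\equiv\mu^TQ_{\rm BL}\,\mu=-6\langle y^2\rangle ,$$

which vanishes off the axis only on the ring. In a meridian plane,

$$\partial_\mu\nu_a=-2\nu_a^2,\quad\partial_{\bar\mu}\nu_a=0,\quad\partial_\mu w_a=-w_ay_a,\quad\partial_{\bar\mu}w_a=-w_a\bar y_a .$$

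On the ring this gives $\partial_\mu\zeta=30\langle y^3\rangle$ and $\partial_{\bar\mu}\zeta=6\langle y^2\bar y\rangle$.

There $1,y,\bar y$ form an orthogonal basis for functions of the index $a$. Expand $y^2$ and $|y|^2$ in this basis. They have equal norms, so

$$|\langle y^3\rangle|^2=|\langle y^2\bar y\rangle|^2+\langle|y|^2\rangle^3. \tag{19}$$

Hence $|\partial_\mu\zeta|>|\partial_{\bar\mu}\zeta|$, and $(\zeta,\phi)$ are coordinates on a thin tube $U$.

The eigenvalue of $e$ is simple on $U$. For a field $Q$ that is $C^1$-close to $Q_{\rm BL}$, apply Eq. (4) to the perturbed eigenvalue, normalizing $\mu_+\cdot\bar\mu=\mu_-\cdot\mu=1$. Then $p_+$ and $\bar p_-$ are $C^1$-close to $\zeta$. By the implicit function theorem, each vanishes on a single closed curve $\zeta=\zeta_\pm(\phi)$. The type is D where the curves meet, II elsewhere on them, and I in the rest of $U$.

#### 2. Reflection symmetry

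Suppose the data have a reflection symmetry that fixes a point, with unit normal $e$ there. Then $E$ has no mixed components between $e$ and the mirror, and $B$ has only mixed components. So $Q$ preserves the real vector space

$$V=\{a+ib\,e:\ a\in\mathbb R^3,\ a\perp e,\ b\in\mathbb R\},$$

on which the dot product has signature $(+,+,-)$.

If $Q$ is special with $I\neq0$, its simple eigenvalue is real and has a non-null eigenvector in $V$. When that vector is timelike, $Q$ acts symmetrically on its Euclidean complement, and the type is D.

On the Brill–Lindquist ring the eigenvector is $ie$, which is timelike. It cannot become null along a continuous family of special tensors with $I\ne0$. The rotations and meridian reflections extend to the evolution, so this proves (a). It also shows that in case (b) the curves meet in the orbital plane.

#### 3. Splitting of the ring

In cases (b) and (c), $\hat A$ is proportional to $\epsilon$. The maximum principle gives $u=O(\epsilon^2)$, and interior elliptic estimates give the same for its derivatives on $U$. Thus $Q=Q_{\rm BL}+iB+O(\epsilon^2)$.

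The first-order change of $\mu_\pm$ is along $e$, and $e^TQ_{\rm BL}\mu=0$. So $p_+=\zeta+iB_{\mu\mu}+O(\epsilon^2)$ and $\bar p_-=\zeta-iB_{\mu\mu}+O(\epsilon^2)$. Consequently

$$\zeta_+-\zeta_-=-2iB_{\mu\mu}\big|_{\rm ring}+O(\epsilon^2), \tag{20}$$

and the $\phi$-derivative of the error is also $O(\epsilon^2)$.

Treat $\mu$ and $e$ as constant vectors, and use $\mu\times e=i\mu$. To first order,

$$i\psi^4B_{\mu\mu}=\partial_\mu\hat A_{e\mu}-\partial_e\hat A_{\mu\mu}+4\langle\nu\rangle\hat A_{e\mu}. \tag{21}$$

Table II lists the terms for a single hole.

**Table II.** Contributions to Eq. (21), with $P_e=P\cdot e$.

| Source | $\hat A_{e\mu}$ | $\partial_\mu\hat A_{e\mu}$ | $\partial_e\hat A_{\mu\mu}$ |
|---|---|---|---|
| Momentum $P$ | $\frac{3P_e\nu}{2r}$ | $-\frac{9P_e\nu^2}{2r}$ | $\frac{3P_e\nu^2}{2r}$ |
| Spin $e_z$ | $\frac{3\rho\nu}{r^3}$ | $\frac{\nu}{r^3}\left(\frac{3i}{\sqrt2}-15\rho\nu\right)$ | $-\frac{6i\nu}{\sqrt2\,r^3}$ |

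In case (b), take $P$ in the $xz$-plane, so that $P_e=-P_x\sin\phi$. Then

$$i\psi^4B_{\mu\mu}=6\epsilon P_x\sin\phi\left(\frac{\nu_1y_1}{r_1}-\frac{\nu_2y_2}{r_2}\right). \tag{22}$$

The orthocenter property gives $y_1=ic_1\nu_2$ and $y_2=ic_2\nu_1$ with real $c_a$. Taking imaginary parts of $y_1/\nu_2$ and $y_2/\nu_1$,

$$c_1=(1-w_1)\operatorname{Im}\frac{\nu_1}{\nu_2},\qquad c_2=(1-w_2)\operatorname{Im}\frac{\nu_2}{\nu_1}.$$

These are nonzero and of opposite sign. The bracket in Eq. (22) equals $i\nu_1\nu_2(c_1/r_1-c_2/r_2)$, so it is nonzero for all masses and separations.

By reflection symmetry, $\zeta_+=\zeta_-$ at $\phi=0$ and $\pi$. The error in Eq. (20) is therefore $O(\epsilon^2|\sin\phi|)$, and the curves meet nowhere else. This proves (b).

In case (c), with the spin on hole 1,

$$i\psi^4B_{\mu\mu}=\frac{\epsilon\nu_1}{r_1^3}\left[\frac{9i}{\sqrt2}+\rho\left\{(12w_1-15)\nu_1+12w_2\nu_2\right\}\right]. \tag{23}$$

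The triangle is acute, so the ring lies at a height strictly between the punctures. Hence $\operatorname{Re}\nu_1$ and $\operatorname{Re}\nu_2$ have opposite signs, and the bracket has nonzero real part. The curves are disjoint, and they are circles by axisymmetry. This proves (c).

### C. Arbitrary binaries

The last result needs neither symmetry nor a small parameter. Its proof is the degree count familiar from defects around inclusions in nematic liquid crystals [19]. A related argument on a single sphere forces zeros of gravitational radiation [20].

Call a sphere in a slice *Coulombic* if on it

$$Q=\kappa\,(1-3nn^T+X). \tag{24}$$

Here $\kappa\neq0$ is continuous, $n$ is a continuous real unit field nowhere tangent to the sphere, and $X$ has operator norm at most 1.

**Result 5.** *Let $\Omega$ be a region of a spacelike slice, diffeomorphic to a ball with an even number of disjoint interior balls removed. If all its boundary spheres are Coulombic, then:*

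*(a) $\Omega$ carries no continuous field of transverse frames;*

*(b) at some point of $\Omega$, either $I=0$ or $S$ is real and nonpositive.*

*Every Bowen–York puncture binary with zero total momentum contains such a region, whatever its masses, momenta and spins.*

First consider one boundary sphere. By the Bauer–Fike theorem, $Q/\kappa$ has one eigenvalue $\lambda_C$ within distance 1 of $-2$, and two within distance 1 of $1$. Let $v_C=v_nn+v_\perp$ be a continuous eigenvector for $\lambda_C$, with $v_C\cdot v_C=1$.

From $(\lambda_C-1)v_\perp=(Xv_C)_\perp$ we get $|v_\perp|\le|v_C|/2$, so $|v_\perp|<|v_n|$. If $v_n$ were imaginary, the normalization would give $|v_\perp|^2\ge1+|v_n|^2$. Thus $n\cdot\operatorname{Re}v_C\ne0$, and the direction of $\operatorname{Re}v_C$ has degree $\pm1$.

Suppose that (a) fails. Since $\Omega$ is simply connected, it carries a continuous eigenvector field $v$ with $v\cdot v=1$. On each boundary sphere, either $v=\pm v_C$ throughout or $v\cdot v_C=0$ throughout.

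In the second case, $(v_C,v,v_C\times v)$ defines a map $S^2\to SO(3,\mathbb C)$. This map is null-homotopic because $\pi_2(SO(3,\mathbb C))=0$, which contradicts the degree just found. So $v=\pm v_C$ on every boundary sphere.

Now $|\operatorname{Re}v|\ge1$ throughout $\Omega$, so the boundary degrees of $\operatorname{Re}v$ sum to zero. An odd number of terms $\pm1$ cannot do so. This proves (a).

If (b) failed, the principal root $\sqrt S$ would have positive real part on $\Omega$. The QK branch of Ref. [2],

$$\lambda=\frac{6J}{I\sqrt S}\cos\theta,\qquad\theta=\tfrac13\arccos\sqrt S,$$

would then be a continuous root of Eq. (3). It would be simple, because $3\lambda^2-I=I(4\cos^2\theta-1)$ and $|\operatorname{Re}\theta|<\pi/6$. Its eigenvector would contradict (a).

It remains to check Eq. (24) for puncture data. Near puncture $a$ write $\psi=\psi_a+h$, where $h\ge1$ is $C^2$. In the trace-free Ricci tensor of Eq. (18), the terms quadratic in $\psi_a$ cancel. Since $\hat A=O(r_a^{-3})$, we obtain

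$$\psi^2Q=h\,m_a\,r_a^{-3}(1-3nn^T)+O(r_a^{-2}),\qquad n=x_a/r_a .$$

At infinity, zero total momentum gives $\hat A=O(r^{-3})$. Hence $\psi=1+M/(2r)+O(r^{-2})$ with $M>0$, and the derivatives fall off correspondingly. So $Q=Mr^{-3}(1-3nn^T)+O(r^{-4})$. Small spheres about the punctures and a large outer sphere are therefore Coulombic, which completes the proof.

Thus, if $S$ is defined throughout $\Omega$, then $\max|S-1|\ge1$. This bound is optimal, since Brill–Lindquist data have $0\le S\le1$.

Those data also have $I>0$ everywhere. The coherent extension of the QK frame suggested in Ref. [2] therefore fails even when there are no points of type N or III.

In the data of Result 4(b,c), the failure appears as path dependence. At $\epsilon=0$ the QK eigenvalue is the one belonging to $\chi_1$, which is simple off the ring. For small $\epsilon$ it thus continues from the far field to one of the two eigenvalues described by Eq. (4). Their squared difference is $4p_+p_-/(\mu_+\cdot\mu_-)^2$, which winds once around a small loop enclosing a type II curve. Following that loop exchanges the QK frame with another transverse frame.

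## V. Conclusions and discussion

The indices $\mathcal R$ and $\mathcal T$ attach error bounds to the approximate classification sought in Refs. [4,5,9]. They apply to every nonzero Weyl tensor and are computed pointwise from $E$ and $B$. They do not require tracking a frame across the slice, which Result 5 shows to be impossible for a binary. They depend on the observer, as any continuous test separating types II and D must.

The doughnut of Ref. [9] exists for every Brill–Lindquist binary, and its core is of type D. The core stays of type D in a head-on collision from rest, for as long as it persists off the axis with $I\neq0$. A small orbital momentum or axial spin produces curves of exact type II. By continuity these are surrounded by open regions with $\mathcal T\ll\mathcal R$, which are approximately of type II in the sense of Table I.

We do not claim that the factor 3 in Eq. (12) is optimal. We have proved the existence of the type II curves only for small momenta and spins. Whether they survive at quasicircular momenta in close binaries, and whether they remain outside the common horizon, is left open. Evaluating $\mathcal T/\mathcal R$ in a full numerical evolution would test both questions.
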